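\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Tm}{T_{max}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Weak critical bounds for 4$d$ NLS]{Weak critical bounds imply scattering for the defocusing energy-supercritical NLS in four space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

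\begin{abstract}
We study the defocusing nonlinear Schr\"odinger equation on $\R^4$ with any energy-supercritical power, including the quintic. Without symmetry assumptions, we show that boundedness in a single critical Besov space, of arbitrarily small positive regularity and any finite summation index, implies global existence and scattering. Under a circle symmetry the critical Lebesgue norm suffices. If the summation index is infinite, the only alternative to scattering is finite-time blowup with at least logarithmic growth of the critical Lorentz norms. For the nonlinearity $|u|^8u$, this alternative occurs and our rate is attained.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the defocusing nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
\begin{cases}
(i\partial_t+\Delta)u=F(u):=|u|^pu,\\
u(0)=u_0\in\dot H^{s_c}(\R^4),
\end{cases}
\qquad p>2,\quad s_c=2-\tfrac2p.
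\end{equation}
The scaling $u\mapsto\lambda^{2/p}u(\lambda^2t,\lambda x)$ preserves the equation and the $\dot H^{s_c}$-norm of the data. The condition $p>2$ says that $s_c>1$, so the problem is energy-supercritical.

By a \emph{solution} on an interval $I\ni0$ we mean one furnished by the standard local theory \cite{CaW, KV1, LZ, MMZ}. It obeys the Duhamel formula, and $|\nabla|^{s_c}u\in C_tL_x^2\cap L_t^2L_x^4$ on compact subintervals. Its \emph{scattering size} is
$$
S_I(u)=\iint_{I\times\R^4}|u|^{3p}\,dx\,dt.
$$
Let $[0,\Tm)$ be the maximal forward lifespan. If $S_{[0,\Tm)}(u)<\infty$, then $\Tm=\infty$ and $u$ \emph{scatters} forward in time, meaning that $e^{-it\Delta}u(t)$ converges in $\dot H^{s_c}$ as $t\to\infty$. The same holds for negative times.

Dodson, Miao, Murphy, and Zheng \cite{DMMZ} proved for $p=4$ that an a priori bound in $\dot H^{3/2}$ implies scattering. We show that much weaker bounds suffice. The relevant critical spaces are
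\begin{equation}\label{embed}
\dot H^{s_c}=\dot B^{s_c}_{2,2}\subset\dot B^{\frac4r-\frac2p}_{r,q}\subset L^{2p,q},\qquad 2\le r<2p,\quad 2\le q\le\infty,
\end{equation}
where $L^{2p,q}$ is the Lorentz space.

\begin{theorem}\label{T}
Let $p>2$, $2\le r<2p$, $2\le q<\infty$, and $\theta=\frac4r-\frac2p$. A maximal-lifespan solution to \eqref{nls} that belongs to $L_t^\infty\dot B^\theta_{r,q}$ is global and scatters in both time directions. Moreover,
$$
S_\R(u)\le C_{p,r,q}\bigl(\|u_0\|_{\dot H^{s_c}},\|u\|_{L_t^\infty\dot B^\theta_{r,q}}\bigr).
$$
\end{theorem}

The theorem of \cite{DMMZ} is the case $p=4$, $r=q=2$. For that equation it is now enough to bound $|\nabla|^\theta u$ in $L_t^\infty L_x^{8/(1+2\theta)}$ for one $\theta\in(0,\frac32]$, however small.

We use the positive regularity only to prevent concentration along rapidly moving balls. This leads to a more general theorem, whose hypotheses involve $|u|$ alone.

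\begin{definition}[Slow solutions]
For a solution on $I$ and $K\ge1$, let
$$
\Theta_u(K)=\sup\ \lambda^{\frac2p-6}\int_J\int_{|x-x_0-t\xi|\le\lambda}|u(t,x)|\,dx\,dt.
$$
The supremum is over $\lambda>0$, intervals $J\subset I$ with $|J|\le\lambda^2$, and $x_0,\xi\in\R^4$ with $\lambda|\xi|\ge K$. We call $u$ \emph{slow} if $\Theta_u(K)\to0$ as $K\to\infty$.
\end{definition}

\begin{theorem}\label{T2}
Let $p>2$ and $2\le q<\infty$. Let $u$ be a slow solution on $[0,\Tm)$ with $u\in L_t^\infty L_x^{2p,\infty}$.
\begin{itemize}
\item[(i)] If $\Tm=\infty$, then $u$ scatters forward in time.
\item[(ii)] If $\Tm<\infty$, then for all $t$ close to $\Tm$,
$$
\|u(t)\|_{L^{2p,q}}\gtrsim_{u,q}|\log(\Tm-t)|^{1/q}.
$$
\item[(iii)] If $u\in L_t^\infty L_x^{2p,q}$, then $\Tm=\infty$. In this case $S_{[0,\infty)}(u)$ is bounded in terms of $p$, $q$, $\|u_0\|_{\dot H^{s_c}}$, $\|u\|_{L_t^\infty L_x^{2p,q}}$, and the rate of decay of $\Theta_u$.
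\end{itemize}
\end{theorem}

By Lemma~\ref{L:slow} below, Theorem~\ref{T2} applies to every solution bounded in some $\dot B^\theta_{r,\infty}$ as above. That lemma also gives the following consequence, which for the quintic equation includes the space $L_t^\infty L_x^8$.

\begin{corollary}\label{C:sym}
Identify $\R^4$ with $\C^2$. Suppose a maximal-lifespan solution satisfies $|u(t,e^{i\phi}x)|=|u(t,x)|$ for all $\phi\in\R$. If $u\in L_t^\infty L_x^{2p,q}$ for some $2\le q<\infty$, then $u$ is global and scatters.
\end{corollary}

The blowup solution of Buck, Carballeira, G\'omez-Serrano, and Shi \cite{BCGS} shows that the range of $q$ in Theorem~\ref{T} and the rate in Theorem~\ref{T2} cannot be improved in general.

\begin{proposition}[Sharpness]\label{P:sharp}
For $p=8$ there is a solution with radial $C_c^\infty$ data and $\Tm<\infty$ that is bounded in $\dot B^{s_c}_{2,\infty}$ on $[0,\Tm)$. It satisfies $\|u(t)\|_{\dot B^{s_c}_{2,q}}\lesssim|\log(\Tm-t)|^{1/q}$ near $\Tm$.
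\end{proposition}

We have not been able to remove slowness from Theorem~\ref{T2}. Thus we leave open whether a bound in $L_t^\infty L_x^{2p}$ alone, with no symmetry, implies scattering. Slowness is used at just one point of the proof, Lemma~\ref{L:LS}.

That a critical Sobolev bound can replace a conservation law was first shown for NLS by Kenig and Merle \cite{KM}. Killip and Visan \cite{KV1} treated energy-supercritical equations in dimensions $d\ge5$. In four dimensions, the range $2<p<4$ is due to Miao, Murphy, and Zheng \cite{MMZ}, the case $p=4$ to \cite{DMMZ}, and the radial case with $p>4$ to Lu and Zheng \cite{LZ}. Theorem~\ref{T} contains these three results. In three dimensions, Bulut \cite{Bu} allowed slow growth of the Sobolev norm for radial solutions; see also \cite{LX} for recent nonradial results and further references. Some hypothesis is necessary, since defocusing solutions can blow up \cite{BCGS, MRRS}.

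Criteria in non-Hilbertian critical norms are known for radial focusing energy-subcritical NLS \cite{MR} and for radial wave equations \cite{DY}. Our closest models, however, come from the Navier--Stokes equations. They are the theorem of Escauriaza, Seregin, and \v Sver\'ak \cite{ESS}, its Lorentz and Besov extensions \cite{Ph, GKP}, and the logarithmic lower bound for type I blowup in \cite{BP}. From Tao \cite{Tao} we borrow the idea of following concentration backward in time to larger scales and then summing the contributions of these scales at one time.

\subsection{Outline of the proof of Theorem~\ref{T2}}
The linear flow is unbounded on $L^{2p,q}$, so the usual construction of a minimal counterexample is unavailable. We work instead with the level sets of $u$. Call $(t,\lambda)$ a \emph{bubble} if $|u(t)|>\lambda^{-2/p}$ on a set of measure greater than $(\eta\lambda)^4$, where $\eta$ is a small constant. The proof has three main steps.

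First, we recover a full derivative: $\nabla u(t)$ obeys a scale-invariant $L^2$-bound on all sets of finite measure (Proposition~\ref{P:energy}). This comes from an energy estimate for the difference between $u$ and a suitable free wave, closed by local smoothing.

Second, a bubble leaves a trace of comparable scale at all nearby times (Proposition~\ref{P:trace}). Here conservation of mass plays the role that backward uniqueness plays in \cite{ESS}.

Third, a bubble at which $e^{it\Delta}u_0$ is small must be preceded by a larger bubble (Proposition~\ref{P:QS}). Otherwise the solution has additional spatial decay, much as in \cite{KV2}, and the interaction Morawetz inequality of \cite{CKSTT} gives a contradiction.

Each bubble therefore starts a chain of ever larger bubbles, which ends where the linear evolution is large. Every link contributes to the Lorentz norm at the time of the first bubble. A bound in $L^{2p,q}$ thus limits the length of the chains, and hence the total amount of concentration.

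Section~\ref{S:not} contains preliminaries. The three steps occupy Sections~\ref{S:energy}, \ref{S:trace}, and \ref{S:QS}. We deduce the main results in Section~\ref{S:main}.

\section{Notation and useful lemmas}\label{S:not}
Throughout,
$$
\alpha=\tfrac2p,\qquad\gamma=s_c-1=1-\alpha,\qquad\eps=\tfrac1{100}\min(\alpha,\gamma),\qquad m=\tfrac4\eps.
$$
The letters $\lambda,\mu,\nu,N,R,\eta$ denote elements of $2^\Z$, and $P_N,P_{\le N},P_{>N}$ are the usual Littlewood--Paley projections. We write $\|\cdot\|_k$ for the $L^k(\R^4)$-norm and $k'$ for the dual exponent. A \emph{free wave} is a solution of $(i\partial_t+\Delta)v=0$. We use the Strichartz estimates, including the endpoint \cite{KT}, and the dispersive estimate
$$
\|e^{it\Delta}f\|_k\lesssim|t|^{-2+\frac4k}\|f\|_{k'},\qquad2\le k\le\infty.
$$
For $k=m$ the decay rate is $|t|^{-2+\eps}$.

\subsection{Slow solutions}
\begin{lemma}\label{L:slow}
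Suppose that $u$ is bounded in $\dot B^\theta_{r,\infty}$, with $r,\theta$ as in Theorem~\ref{T}, or that $u$ is bounded in $L^{2p,\infty}$ and has the symmetry in Corollary~\ref{C:sym}. Then $\Theta_u(K)\le CK^{-a}$, where $a>0$ depends only on the exponents and $C$ depends also on the assumed bound.
\end{lemma}

\begin{proof}
By scaling, take $\lambda=1$. In both cases $u$ is bounded in $L^{2p,\infty}$. Recall that $\int_Z|f|\lesssim|Z|^{1-\frac1{2p}}\|f\|_{L^{2p,\infty}}$.

In the first case $\|P_{>N}u\|_r\lesssim N^{-\theta}$. The equation and Bernstein's inequality give $\|\partial_tP_{\le N}u\|_\infty\lesssim N^{2+\alpha}$. Divide $J$ into $O(|\xi|^{1/2})$ intervals of length at most $|\xi|^{-1/2}$, and freeze $P_{\le N}u$ on each. During one such interval the ball sweeps out a set of measure $O(|\xi|^{1/2})$, and it covers each point for time at most $2/|\xi|$. Thus the integral defining $\Theta_u$ is
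$$
\lesssim N^{-\theta}+N^{2+\alpha}|\xi|^{-\frac12}+|\xi|^{-\frac1{4p}}.
$$
Take $N\sim|\xi|^{1/12}$.

In the second case, the unit ball centered at $y$ has $\gtrsim\langle y\rangle$ disjoint rotated copies. Hence $\int_{|x-y|\le1}|u|\,dx\lesssim\langle y\rangle^{-1/2p}$. Put $y=x_0+t\xi$ and integrate in $t$ to get $O(|\xi|^{-1/2p})$.
\end{proof}

\subsection{Level sets}
Define
$$
\|f\|_{(\lambda)}=\sup_{|Z|\le\lambda^4}\|f\|_{L^2(Z)}.
$$
H\"older's inequality gives $\|f\|_{(\lambda)}\le\lambda^{2-4/k}\|f\|_k$ for $k\ge2$. Hardy's inequality, applied to the decreasing rearrangement of $|f|^2$, gives
\begin{equation}\label{hardy}
\sum_\lambda\bigl(\lambda^{\frac4k-2}\|f\|_{(\lambda)}\bigr)^Q\lesssim\|f\|_k^Q,\qquad2<k\le Q<\infty.
\end{equation}
For a solution on $I=[0,\Tm)$, let $\Omega_\lambda(t)=\{x:|u(t,x)|>\lambda^{-\alpha}\}$ and
\begin{align*}
\sigma_\lambda(t)&=\lambda^{-1}|\Omega_\lambda(t)|^{\frac14},&
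e_\lambda(t)&=\lambda^{-\gamma}\|\nabla u(t)\|_{L^2(\Omega_\lambda(t))},\\
b_\lambda(t)&=\lambda^{-\gamma}\|\nabla u(t)\|_{(\lambda)},&
\beta_\lambda(t)&=\lambda^{-s_c}\|e^{it\Delta}u_0\|_{(\lambda)}.
\end{align*}
These quantities are dimensionless. We set $\sigma_\lambda=e_\lambda=b_\lambda=0$ for $t<0$. Note that
\begin{equation}\label{lorentz}
\|u(t)\|_{L^{2p,q}}\sim\|\sigma_\lambda(t)^\alpha\|_{\ell^q_\lambda},\qquad\|u(t)\|_k^k\sim\sum_\lambda\lambda^{4-\alpha k}\sigma_\lambda(t)^4.
\end{equation}

Fix $E,A\ge1$ and a nonincreasing function $\Theta$ that tends to zero. Let $\CC$ be the scale-invariant class of solutions on $I=[0,\Tm)$ satisfying
$$
\|u_0\|_{\dot H^{s_c}}\le E,\qquad\sup_{t,\lambda}\sigma_\lambda(t)\le A,\qquad\Theta_u\le\Theta.
$$
\emph{From now on solutions belong to $\CC$, and all constants may depend on $p,E,A,\Theta$.} Other dependence is indicated by subscripts.

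We have
\begin{equation}\label{basic}
\sigma_\lambda\lesssim e_{2\lambda},\qquad e_\lambda\lesssim b_\lambda,\qquad e_\lambda\le\eta^\gamma b_{\eta\lambda}\ \text{ whenever }\sigma_\lambda\le\eta.
\end{equation}
The first inequality is the embedding $\dot H^1\subset L^4$ applied to $(|u|-(2\lambda)^{-\alpha})_+$. The others follow from the definitions.

Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. We decompose the nonlinearity according to amplitude:
$$
F_{\le\mu}=\chi(\mu^\alpha|u|)F(u),\qquad F_\mu=F_{\le\mu}-F_{\le\mu/2},\qquad F_{>\mu}=F(u)-F_{\le\mu}.
$$
The piece $F_\mu$ is supported where $\mu^{-\alpha}<|u|<4\mu^{-\alpha}$. Hence, for $1\le k\le2$,
\begin{equation}\label{Fmu}
\|F_\mu\|_k\lesssim\mu^{-2-\alpha}|\Omega_\mu|^{\frac1k},\qquad\|\nabla F_\mu\|_k\lesssim\mu^{\gamma-2}|\Omega_\mu|^{\frac1k-\frac12}e_\mu.
\end{equation}
In particular,
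\begin{equation}\label{Fmu2}
\begin{aligned}
\|F_\mu\|_2&\lesssim\mu^{-\alpha},&\|F_\mu\|_{m'}&\lesssim\mu^{s_c-\eps},\\
\|\nabla F_\mu\|_2&\lesssim\mu^{\gamma-2}e_\mu,\qquad&\|\nabla F_\mu\|_{m'}&\lesssim\mu^{\gamma-\eps}e_\mu.
\end{aligned}
\end{equation}
The truncated potential energy satisfies
\begin{equation}\label{pot}
\Pi_R(t):=\int_{\Omega_R(t)}|u(t)|^{p+2}\,dx\lesssim\sum_{\mu\le R}\mu^{2\gamma}\sigma_\mu(t)^4.
\end{equation}

\subsection{Linear estimates}
\begin{lemma}\label{L:beta}
The following hold for some $c=c(p)>0$.
\begin{itemize}
\item[(a)] $\beta_\lambda(t)\lesssim1$ and $\sum_\lambda\lambda^{-2}\int_\R\beta_\lambda(t)^{3p}\,dt\lesssim1$.
\item[(b)] For each $t$ there is a splitting $u_0=g_0+h_0$ such that, for all $L\ge1$,
$$
\|h_0\|_{H^1}+\sup_{|t'-t|\le L}\|e^{it'\Delta}g_0\|_{W^{1,m}}\lesssim_L\beta_1(t)^c.
$$
\item[(c)] $\beta_{\lambda'}(t')\lesssim_L\beta_\lambda(t)^c$ if $L^{-1}\le\lambda'/\lambda\le L$ and $|t'-t|\le L\lambda^2$.
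\item[(d)] For fixed $u_0$ and $\delta>0$, the quantity $|t|+|\log\lambda|$ is bounded on $\{\beta_\lambda(t)>\delta\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from $\dot H^{s_c}\subset L^{2p}$, from \eqref{hardy} with $k=Q=3p$, and from Strichartz.

For (b), take $g_0=P_{\le N}u_0$ with $N\ge1$, so that $\|h_0\|_{H^1}\lesssim N^{-\gamma}$. For $|\tau|\le L$, the kernel of $P_{\le N}e^{i\tau\Delta}$ is $O_L(N^{10}\langle x\rangle^{-6})$. Summing over unit cubes gives $\|e^{it'\Delta}g_0\|_\infty\lesssim_LN^{10}\beta_1(t)$. Interpolation with the $L^{2p}$-bound and Bernstein's inequality yield $\|e^{it'\Delta}g_0\|_{W^{1,m}}\lesssim_LN^{11}\beta_1(t)^{1/2}$. Choose $N\sim1+\beta_1(t)^{-1/44}$.

Part (c) follows from (b) and scaling. For (d), approximate $u_0$ in $\dot H^{s_c}$ by a Schwartz function. For such a function, $\beta_\lambda(t)\le C\min(\lambda^{-s_c},\lambda^\alpha\langle t\rangle^{-2})$.
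\end{proof}

We need the following part of the $L^2$ profile decomposition.

\begin{proposition}[\cite{BV}; see also \cite{KVnote}]\label{P:profile}
Let $f_n$ be bounded in $L^2(\R^4)$. Along a subsequence there are $\phi^j\in L^2$ and parameters $\ell_n^j>0$, $t_n^j\in\R$, $x_n^j,\xi_n^j\in\R^4$ such that
$$
f_n(x)=\sum_{j\le k}(\ell_n^j)^{-2}e^{ix\cdot\xi_n^j}\bigl(e^{it_n^j\Delta}\phi^j\bigr)\Bigl(\frac{x-x_n^j}{\ell_n^j}\Bigr)+r_n^k(x),
$$
where $\lim_{k\to\infty}\limsup_{n\to\infty}\|e^{it\Delta}r_n^k\|_{L^3_{t,x}(\R\times\R^4)}=0$.
\end{proposition}

\subsection{Mass and energy relative to a free wave}
On compact subintervals of $I$, Sobolev embedding gives
$$
\nabla u\in L_t^2L_x^{2p},\qquad u\in L_t^{p^2}L_x^{2p^2/(p-1)}\cap L_t^{p(p+1)}L_x^{2p+2}.
$$
Thus $F(u)\in L_t^1H_x^1\cap L^2_{t,x}$ there. In particular, if $v$ is a free wave and $u-v\in H^1$ at one time, then $u-v\in C_tH_x^1$.

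\begin{lemma}\label{L:cons}
Let $J\subset I$ be a compact interval, $t_0\in J$, and $u=v+w$ with $v$ free and $w(t_0)\in H^1$. Then, uniformly in $R$ and with norms over $J\times\R^4$,
\begin{align}
\|w\|_{L_t^\infty L_x^2}^2&\lesssim\|w(t_0)\|_2^2+\int_J\|F_{\le R}\|_{m'}\|v\|_m\,dt+\|F_{>R}\|_{L_t^1L_x^2}^2,\label{mass}\\
\|\nabla w\|_{L_t^\infty L_x^2}^2&\lesssim\|\nabla w(t_0)\|_2^2+\Pi_R(t_0)+\int_J\|\nabla F_{\le R}\|_{m'}\|\nabla v\|_m\,dt+\|\nabla F_{>R}\|_{L_t^1L_x^2}^2.\label{energy}
\end{align}
\end{lemma}

\begin{proof}
Write $F_{\le R}=V(|u|^2)u$, where $V$ is nonnegative and nondecreasing. Then
\begin{equation}\label{massbr}
\Im(F(u)\bar w)=-\Im(F_{\le R}\bar v)+\Im(F_{>R}\bar w).
\end{equation}
Since $\frac d{dt}\|w\|_2^2=2\Im\int F(u)\bar w$, this proves \eqref{mass}.

Let $G(\rho)=\int_0^\rho V$, so that $0\le\int G(|u|^2)\,dx\le\Pi_R$. The equation gives
$$
\tfrac d{dt}\int G(|u|^2)\,dx=-2\Im\int\nabla F_{\le R}\cdot\nabla\bar u\,dx.
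$$
To justify this, differentiate $\int G(|P_{\le N}u|^2)\,dx$ and let $N\to\infty$; the bounds above and the maximal inequality permit dominated convergence. Consequently,
$$
\tfrac d{dt}\Bigl(\|\nabla w\|_2^2+\int G(|u|^2)\Bigr)=-2\Im\int\nabla F_{\le R}\cdot\nabla\bar v+2\Im\int\nabla F_{>R}\cdot\nabla\bar w,
$$
and \eqref{energy} follows.
\end{proof}

\section{Local energy estimates}\label{S:energy}
Let $\kappa(x)=\min(x^{\gamma-\eps},x^{-\alpha})$, and define
\begin{align*}
\tilde e_{\mu,\lambda}(t)&=\Bigl(\int_0^\infty e_\mu\bigl(t-\lambda\max(\lambda,\mu)\tau\bigr)^m\langle\tau\rangle^{-\frac32}\,d\tau\Bigr)^{\frac1m},\\
\RR_\lambda(t)&=\beta_\lambda(t)^{c_0}+\sum_\mu\kappa(\mu/\lambda)\,\tilde e_{\mu,\lambda}(t).
\end{align*}
Here $c_0=c\gamma/2$, with $c$ as in Lemma~\ref{L:beta}. This section is devoted to the following two bounds.

\begin{proposition}[Local energy estimate]\label{P:energy}
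For all $t\in I$ and all $\lambda$,
\begin{align}
b_\lambda(t)&\lesssim\RR_\lambda(t),\label{rec}\\
b_\lambda(t)&\lesssim1.\label{morrey}
\end{align}
\end{proposition}

We begin by choosing the free wave to be subtracted from $u$.

\begin{lemma}\label{L:split}
Let $J=[t_0,t_1]\subset I$ with $|J|\le2$. Then $u=v+w$ with $v$ free, $w\in C(J;H^1)$, and
\begin{align}
&\sup_{t\in J}\|\nabla w(t)\|_2^2\lesssim\RR_1(t_1)^2+\Pi_1(t_0),\label{split1}\\
&\|\nabla v(t)\|_m\lesssim\RR_1(t_1)\quad\text{for }t\in J,\text{ provided }t\ge t_0+1\text{ or }t_0=0.\label{split2}
\end{align}
\end{lemma}

\begin{proof}
Write $\RR=\RR_1(t_1)$ and $\tilde e_\mu=\tilde e_{\mu,1}(t_1)$. Split $u_0=g_0+h_0$ as in Lemma~\ref{L:beta}(b) at time $t_1$, and set
$$
v(t)=e^{it\Delta}g_0-i\int_0^{t_0}e^{i(t-s)\Delta}F_{\le1}\,ds-i\sum_{\nu>1}\int_0^{(t_0-\nu)_+}e^{i(t-s)\Delta}F_\nu\,ds.
$$
Then
$$
w(t_0)=e^{it_0\Delta}h_0-i\sum_{\nu>1}\int_{(t_0-\nu)_+}^{t_0}e^{i(t_0-s)\Delta}F_\nu\,ds\in H^1.
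$$
For $\nu>1$ and $t\in J$, \eqref{Fmu2} and H\"older's inequality give
\begin{equation}\label{large}
\int_{(t_0-\nu)_+}^{t_1}\|\nabla F_\nu\|_2\,ds+\int_0^{(t_0-\nu)_+}\frac{\|\nabla F_\nu\|_{m'}}{(t-s)^{2-\eps}}\,ds\lesssim\nu^{\gamma-1}\tilde e_\nu=\nu^{-\alpha}\tilde e_\nu.
\end{equation}
In the second integral we used $t-s\sim t_1-s$. In particular,
$$
\|\nabla w(t_0)\|_2+\|\nabla F_{>1}\|_{L_t^1L_x^2(J\times\R^4)}\lesssim\RR.
$$
For $\mu\le1$, H\"older's inequality gives
$$
\int_0^{t_0}(t-s)^{-2+\eps}e_\mu(s)\,ds\lesssim(t-t_0)^{-1+\frac3m}\tilde e_\mu.
$$
Combining this with \eqref{Fmu2}, \eqref{large}, and the dispersive estimate, we obtain
$$
\|\nabla v(t)\|_m\lesssim(t-t_0)^{-1+\frac3m}\RR\qquad(t\in J).
$$
When $t_0=0$ the integrals defining $v$ vanish, so \eqref{split2} holds in both cases. The last display also shows that $\|\nabla v\|_{L_t^{m'}L_x^m}\lesssim\RR$ on $J$, while \eqref{Fmu2} gives $\|\nabla F_{\le1}\|_{L_t^mL_x^{m'}}\lesssim\RR$. Now \eqref{split1} follows from \eqref{energy} with $R=1$.
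\end{proof}

The next lemma says that high-frequency free waves spend little time in $\Omega_1$.

\begin{lemma}[Local smoothing]\label{L:LS}
There is a function $\omega$ with $\omega(N)\to0$ as $N\to\infty$ such that
$$
\|1_{\Omega_1(t)}e^{it\Delta}P_{>N}f\|_{L^2_{t,x}(J\times\R^4)}\le\omega(N)\|f\|_2
$$
for all $u\in\CC$, all intervals $J\subset I$ with $|J|\le1$, and all $f\in L^2$.
\end{lemma}

\begin{proof}
Take sequences $u_n,J_n,f_n,N_n$ with $\|f_n\|_2=1$ and $N_n\to\infty$. It suffices to show that the left-hand side tends to zero along a subsequence. Translate time so that $J_n\subset[0,1]$, and apply Proposition~\ref{P:profile}. Since $|\Omega_1|\le A^4$, we have
\begin{equation}\label{L3}
\|1_{\Omega_1}P_{>N}g\|_2\lesssim\|g\|_3.
\end{equation}
The remainder is therefore negligible, and we need only treat one profile $\phi$. By density, assume $\hat\phi\in C_c^\infty$. The corresponding free wave $\psi_n$ satisfies
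$$
|\psi_n(t,x)|=\ell_n^{-2}\Bigl|\bigl(e^{i(t_n+t/\ell_n^2)\Delta}\phi\bigr)\Bigl(\frac{x-x_n-2t\xi_n}{\ell_n}\Bigr)\Bigr|,
$$
so $\|\psi_n(t)\|_3\lesssim_\phi\ell_n^{-2/3}\langle t_n+t/\ell_n^2\rangle^{-2/3}$. This tends to zero in $L^2([0,1])$ if $\ell_n\to0$, if $\ell_n\to\infty$, or if $\ell_n\sim1$ and $|t_n|\to\infty$. In those cases \eqref{L3} suffices.

We may thus assume $\ell_n\sim1$ and $t_n=O(1)$. If $\xi_n$ is bounded, then $P_{>N_n}\psi_n=0$ for large $n$. If $|\xi_n|\to\infty$, we use
$$
|P_{>N_n}\psi_n(t,x)|\lesssim_\phi\langle x-x_n-2t\xi_n\rangle^{-5}.
$$
The region $|x-x_n-2t\xi_n|>R$ contributes $O_\phi(R^{-3})$. Within the complementary tube, the set where $|u_n|>1$ has space-time measure at most $R^{6-\alpha}\Theta(|\xi_n|)$. Let $n\to\infty$ and then $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:energy}]
To prove \eqref{rec}, rescale to $\lambda=1$. We apply Lemma~\ref{L:split} with $t_1=t$ and use $b_1\le\|\nabla w\|_2+\|\nabla v\|_m$. It remains to choose $t_0$.

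Suppose $t\ge2$. By \eqref{pot} and \eqref{basic}, $\Pi_1\lesssim\sum_{\mu\le2}\mu^{2\gamma}e_\mu^2$. Hence some $t_0\in[t-2,t-1]$ satisfies $\Pi_1(t_0)\lesssim\RR_1(t)^2$. If $t<2$, take $t_0=0$. Lemma~\ref{L:beta}(b) gives $|\Omega_1(0)|\lesssim\beta_1(t)^{2c}$, and so
$$
\Pi_1(0)\le|\Omega_1(0)|^{\gamma/2}\|u_0\|_{2p}^{p+2}\lesssim\beta_1(t)^{2c_0}.
$$
This proves \eqref{rec}.

For \eqref{morrey}, fix $T<\Tm$ and let $X=1+\sup_{t\le T}\sup_\lambda b_\lambda(t)$. This is finite by Sobolev embedding. We have $\RR_\lambda\lesssim X$ on $[0,T]$, and $\Pi_1\lesssim1$. Given an interval $J\subset[0,T]$ with $|J|\le\lambda^2$, apply the rescaled Lemma~\ref{L:split} with $t_0=(\inf J-\lambda^2)_+$. We obtain $u=v+w$, with $v$ free and
\begin{equation}\label{vw}
\|\nabla w(t)\|_2\lesssim X\lambda^\gamma,\qquad\|\nabla v(t)\|_m\lesssim X\lambda^{\gamma-2+\eps}\qquad(t\in J).
\end{equation}
Since free waves cancel in the following difference, we deduce
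\begin{equation}\label{holder}
\|\nabla(u(t)-e^{i(t-t')\Delta}u(t'))\|_2\lesssim X|t-t'|^{\gamma/2}\qquad(t,t'\in[0,T]).
\end{equation}

Now let $|J|\le1$ and use \eqref{vw} with $\lambda=R\ge1$. Divide $J$ into $k$ equal intervals. On the one with left endpoint $t_j$, write
$$
u=P_{\le N}u+P_{>N}v+P_{>N}\bigl(w(t)-e^{i(t-t_j)\Delta}w(t_j)\bigr)+P_{>N}e^{i(t-t_j)\Delta}w(t_j).
$$
We estimate the gradients of these four terms on $\Omega_1$ by Bernstein's inequality, \eqref{vw}, \eqref{holder}, and Lemma~\ref{L:LS}, respectively. This gives
$$
\|e_1\|_{L^2(J)}\lesssim N^{1+\alpha}+X\bigl(R^{-1}+k^{-\gamma/2}+k^{1/2}R^\gamma\omega(N)\bigr).
$$
Choose $R$ and $k$ large and then $N$ large, and interpolate with $e_1\lesssim X$. For every $\delta>0$ we get $\|e_1\|_{L^m(J)}\le\delta X+C_\delta$.

By scaling, the same bound holds for the $L^m$-average of $e_\mu$ over any interval of length $\mu^2$ in $(-\infty,T]$. Therefore
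$$
\tilde e_{\mu,\lambda}(t)\lesssim(1+\mu/\lambda)^{1/m}(\delta X+C_\delta)\qquad(t\le T).
$$
As $1/m<\alpha$, \eqref{rec} yields $X\lesssim1+\delta X+C_\delta$. Taking $\delta$ small gives $X\lesssim1$, independently of $T$.
\end{proof}

It follows that the low-amplitude part of the nonlinearity is harmless, however long it acts.

\begin{corollary}\label{C:tail}
Let $R\ge1$ and $t_0\in I$. The free wave $z(t)=-i\int_0^{t_0}e^{i(t-s)\Delta}F_{>R}\,ds$ is a sum $g+h$ of free waves such that
$$
\sup_{t\ge t_0}\bigl(\|z(t)\|_m+\|g(t)\|_{W^{1,m}}+\|h(t)\|_{H^1}\bigr)\lesssim R^{\eps-\alpha}.
$$
\end{corollary}

\begin{proof}
Let $\frac1k=\frac14+\frac1m$. By \eqref{Fmu} and \eqref{morrey}, $\|\nabla F_\nu\|_{k'}\lesssim\nu^{-\alpha-\eps}$. Sobolev embedding, the dispersive estimate, and \eqref{Fmu2} give
$$
\|e^{i\tau\Delta}F_\nu\|_m\lesssim\min\bigl(\tau^{-1+\eps}\nu^{-\alpha-\eps},\ \tau^{-2+\eps}\nu^{2-\alpha-\eps}\bigr).
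$$
The integral of the right-hand side over $\tau>0$ is $O(\nu^{\eps-\alpha})$. Summing over $\nu>R$ proves the bound on $z$.

Write $z=z_1+z_2$, where $z_1$ collects the contribution of each $F_\nu$ from $s>t_0-\nu$. As in \eqref{large}, $\|\nabla z_1(t)\|_2+\|\nabla z_2(t)\|_m\lesssim R^{-\alpha}$ for $t\ge t_0$. Take $h=P_{>1}z_1$ and $g=P_{\le1}z+P_{>1}z_2$.
\end{proof}

\section{Preclusion of vanishing bubbles}\label{S:trace}
We show next that concentration at scale $\lambda$ cannot appear or disappear completely in time $O(\lambda^2)$.

\begin{proposition}[No vanishing bubbles]\label{P:trace}
Given $\eta$ and $L\ge1$, there are $M\in2^\Z$ and $\delta>0$ with the following property. If $t,t'\in I$, $|t-t'|\le L\lambda^2$, and $\sigma_\lambda(t')>\eta$, then $\sigma_{M\lambda}(t)\ge\delta$.
\end{proposition}

\begin{proof}
Suppose not. After rescaling, we find $u_n\in\CC$ and times with $|t_n-t_n'|\le L$ such that $\sigma_1(t_n')>\eta$ and $|\Omega_{2^n}(t_n)|\le1/n$. Thus $|\Omega_\mu(t_n)|\to0$ for each $\mu$. Since $|\Omega_\mu|\le A^4\mu^4$ and $2<2p<m$, dominated convergence shows that $u_n(t_n)\to0$ in $L^2+L^m$.

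Let $J_n$ be the interval between $t_n$ and $t_n'$. By \eqref{vw} and \eqref{morrey}, we have $u_n=v_n+w_n$ on $J_n$, with $v_n$ free and $\|\nabla v_n\|_m+\|\nabla w_n\|_2\lesssim_L1$. For $N\ge1$, consider the free wave
$$
\zeta_n(t)=P_{\le N}e^{i(t-t_n)\Delta}u_n(t_n)+P_{>N}v_n(t).
$$
For fixed $N$, the operator $P_{\le N}e^{i\tau\Delta}$ maps $L^2+L^m$ to $L^m$, uniformly for $|\tau|\le L$. Also $u_n(t_n)-\zeta_n(t_n)=P_{>N}w_n(t_n)$. Hence
$$
\limsup_{n\to\infty}\Bigl(\sup_{J_n}\|\zeta_n\|_m+\|u_n(t_n)-\zeta_n(t_n)\|_2\Bigr)\lesssim_LN^{-1}.
$$
By \eqref{mass} and \eqref{Fmu2}, for every $R\ge1$,
$$
\limsup_{n\to\infty}\|u_n(t_n')-\zeta_n(t_n')\|_2^2\lesssim_LR^2N^{-1}+R^{-2\alpha}.
$$
Letting $N\to\infty$ and then $R\to\infty$, we see that $u_n(t_n')\to0$ in $L^2+L^m$. This contradicts $\sigma_1(t_n')>\eta$.
\end{proof}

\section{Preclusion of quasi-solitons}\label{S:QS}
A bubble that is fed neither by the linear evolution nor by larger bubbles would have to sustain itself like a soliton. We now rule this out.

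\begin{proposition}[No quasi-solitons]\label{P:QS}
For every sufficiently small $\eta$ there are $L\ge2$ and $\delta>0$ with the following property. If $\sigma_\lambda(t)>\eta$ and $\beta_\lambda(t)\le\delta$, then $\sigma_{\lambda'}(t')>\eta$ for some
$$
2\lambda\le\lambda'\le L\lambda,\qquad t-L\lambda^2\le t'\le t.
$$
\end{proposition}

\subsection{Setup}
Suppose the conclusion fails for some small $\eta$. After rescaling, there are $u_n\in\CC$ and times $t_n$ such that
\begin{equation}\label{contra}
\sigma_1(t_n)>\eta,\qquad\beta_1(t_n)\to0,\qquad\sigma_\mu\le\eta\ \text{ on }[t_n-n,t_n]\text{ for }2\le\mu\le n.
\end{equation}
We usually omit the index $n$ from quantities built from $u_n$. Necessarily $t_n\to\infty$. Otherwise Lemma~\ref{L:beta}(b) would give $u_n(0)\to0$ in $L^2+L^m$ along a subsequence, contrary to Proposition~\ref{P:trace}.

For a sequence $f=(f_n)$ of nonnegative functions of time, write
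$$
[f]=\sup_{T>0}\ \limsup_{n\to\infty}\ \sup_{t_n-T\le t\le t_n}f_n(t).
$$
By dominated convergence, $[\,\cdot\,]$ is subadditive over any series with a summable uniform majorant. Likewise, if $f_n$ is uniformly bounded and $k\ge0$ is integrable, then $[\int_0^\infty k(\tau)f(\cdot-\tau)\,d\tau]\le\|k\|_{L^1}[f]$.

\subsection{Additional decay}
\begin{lemma}\label{L:decay}
We have $[\|F_\mu\|_{W^{1,m'}}]\lesssim\min(\mu,\mu^{-1})^{\gamma/2}$, and $[\Pi_R]\lesssim1$ uniformly in $R$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $a=\gamma-2\eps$. We claim that
\begin{equation}\label{decay1}
[b_\lambda]+[e_\lambda]+[\sigma_\lambda]\lesssim\lambda^{-a}.
\end{equation}
Lemma~\ref{L:beta}(c) gives $[\beta_\lambda]=0$. Hence Proposition~\ref{P:energy} implies
$$
[b_\lambda]\lesssim\sum_\mu\kappa(\mu/\lambda)[e_\mu].
$$
For $\delta>0$, the number $B=\sup_\lambda[b_\lambda]/(\lambda^{-a}+\delta)$ is finite by \eqref{morrey}. For $\mu\le1$ we have $[e_\mu]\lesssim\mu^{-a}$. For $\mu\ge2$, \eqref{contra} and \eqref{basic} give
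$$
[e_\mu]\le\eta^\gamma[b_{\eta\mu}]\le\eta^{2\eps}B(\mu^{-a}+\delta).
$$
Since $\sum_\mu\kappa(\mu/\lambda)(\mu^{-a}+\delta)\lesssim\lambda^{-a}+\delta$, we get $B\lesssim1+\eta^{2\eps}B$. For small $\eta$ this gives $B\lesssim1$, uniformly in $\delta$. Let $\delta\to0$ and use \eqref{basic} to obtain \eqref{decay1}.

\textbf{Step 2.} We claim that
\begin{equation}\label{decay2}
[|\Omega_\mu|]\lesssim_k\mu^{\alpha k}\qquad(\mu\ge1)
\end{equation}
for every $k>3$. Step 1 gives this for $k_0=4+8\eps/\alpha$.

Let $U_\nu(t)=-i\int_0^te^{i(t-s)\Delta}F_\nu\,ds$. For dyadic $\tau$, let $U_{\nu,\tau}$ be the part with $\tau\le t-s\le2\tau$, and let $W$ be the supremum of $|\Omega_\nu(s)|$ over these times. Minkowski's inequality, the endpoint Strichartz estimate, the dispersive estimate, and \eqref{Fmu} give
$$
\|U_{\nu,\tau}\|_2\lesssim\nu^{-2-\alpha}\min(\tau W^{\frac12},\tau^{\frac12}W^{\frac34}),\qquad\|U_{\nu,\tau}\|_\infty\lesssim\nu^{-2-\alpha}\tau^{-1}W.
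$$
For $3<\ell<4$, interpolation yields
$$
\|U_{\nu,\tau}\|_\ell\lesssim\nu^{-2-\alpha}W^{\frac12+\frac1\ell}\min\bigl(y^{\frac4\ell-1},y^{\frac3\ell-1}\bigr),\qquad y=\tau W^{-\frac12}.
$$
The right-hand side increases with $W$, and for fixed $W$ it is summable in $\tau$. As $W\le A^4\nu^4$, we deduce
$$
\|U_\nu\|_\ell\lesssim_\ell\nu^{\frac4\ell-\alpha},\qquad[\|U_\nu\|_\ell]\lesssim_\ell\nu^{-\alpha(p+1)}[|\Omega_\nu|]^{\frac12+\frac1\ell}.
$$
Suppose that \eqref{decay2} holds for $k$ and that
\begin{equation}\label{iter}
k(\tfrac12+\tfrac1\ell)<p+1.
\end{equation}
Then $[\|\sum_{\nu\le R}U_\nu\|_\ell]$ is bounded uniformly in $R$. Now write
$$
u=e^{it\Delta}u_0+\sum_{\nu\le R}U_\nu+\sum_{\nu>R}U_\nu.
$$
The first term tends to zero in $L^2+L^m$, uniformly on each $[t_n-T,t_n]$. The last is $O(R^{\eps-\alpha})$ in $L^m$ by Corollary~\ref{C:tail}. Applying Chebyshev's inequality and letting $R\to\infty$, we obtain \eqref{decay2} with $\ell$ in place of $k$.

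Since $\frac34k_0<p+1$, one application gives \eqref{decay2} for some $k<4$. For $k<4$, condition \eqref{iter} holds whenever $\frac1\ell-\frac1k<\frac{p-2}4$. Finitely many further applications reach any $k>3$.

\textbf{Step 3.} For $\mu\ge1$ we now have $[|\Omega_\mu|]\lesssim\mu^{3\alpha+\eps}$. Together with \eqref{Fmu} and \eqref{decay1}, this gives $[\|F_\mu\|_{W^{1,m'}}]\lesssim\mu^{-2\gamma+2\eps}$. For $\mu\le1$, \eqref{Fmu2} and \eqref{morrey} give $\|F_\mu\|_{W^{1,m'}}\lesssim\mu^{\gamma-\eps}$ at all times. Finally, \eqref{pot} gives $[\Pi_R]\lesssim1+\sum_{\mu\ge1}\mu^{\alpha+\eps-2}\lesssim1$.
\end{proof}

\subsection{Interaction Morawetz inequality}
We use the inequality of \cite{CKSTT}, in its four-dimensional form \cite{RV}, for the difference between $u$ and a free wave. Put
$$
\mathcal I(t)=\iint\frac{|w(t,x)|^2|w(t,y)|^2}{|x-y|^3}\,dx\,dy.
$$

\begin{lemma}\label{L:IM}
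In the setting of Lemma~\ref{L:cons}, let $W=\sup_J\|w\|_{H^1}$. Then
$$
\int_J\mathcal I\,dt\lesssim W^4+W^2\int_J\|F_{\le R}\|_{W^{1,m'}}\|v\|_m\,dt+W^3\|F_{>R}\|_{L_t^1H_x^1}.
$$
\end{lemma}

\begin{proof}
Let $\{f,g\}=\Re(f\nabla\bar g-g\nabla\bar f)$ and
$$
M(t)=2\iint|w(y)|^2\frac{x-y}{|x-y|}\cdot\Im(\bar w\nabla w)(x)\,dx\,dy,
$$
so that $|M|\lesssim W^4$. We have $(i\partial_t+\Delta)w=F(u)$ and $-\Delta\Delta|x|=3|x|^{-3}$. Discarding the nonnegative Hessian term in the interaction Morawetz identity, we get
$$
M'\ge3\mathcal I+2\iint|w(y)|^2\frac{x-y}{|x-y|}\cdot\{F(u),w\}(x)\,dx\,dy-4W^2\|\Im(F(u)\bar w)\|_1.
$$
In integrated form this holds for $H^1$ data and $L_t^1H_x^1$ forcing, by approximation. The last term is controlled by \eqref{massbr}.

With $V$ as in the proof of Lemma~\ref{L:cons}, let $P(\rho)=\int_0^\rho\tau V'(\tau)\,d\tau\ge0$. Then
$$
\{F(u),w\}=-\nabla P(|u|^2)-\nabla\Re(F_{\le R}\bar v)+2\Re(v\nabla\overline{F_{\le R}})+\{F_{>R},w\}.
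$$
We integrate the first two terms by parts, using $\Delta|x|=3/|x|$. The first contributes a nonnegative quantity. For the second, Hardy's inequality in $L^{m'}$ gives
$$
\int\frac{|F_{\le R}||v|}{|x-y|}\,dx\lesssim\|\nabla F_{\le R}\|_{m'}\|v\|_m.
$$
H\"older's inequality handles the other two terms.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:QS}]
Fix a large $T$ and choose $R$ with $R^{\eps-\alpha}\le T^{-2}$. We then take $n$ sufficiently large. Implicit constants below do not depend on $T$, $R$, or $n$. On $J=[t_n-T,t_n]$, Lemma~\ref{L:decay}, \eqref{Fmu2}, and \eqref{morrey} give
\begin{equation}\label{Fgood}
\|F_{\le R}\|_{W^{1,m'}}+\Pi_R\lesssim1,\qquad\|F_{>R}\|_{H^1}\lesssim T^{-2}.
\end{equation}

Let $t_0\in J$. Take $g_0,h_0$ from Lemma~\ref{L:beta}(b) at time $t_n$, and $g,h$ from Corollary~\ref{C:tail}. Define
$$
v(t)=e^{it\Delta}g_0+g(t)-i\int_0^{t_0}e^{i(t-s)\Delta}F_{\le R}\,ds,\qquad w=u-v.
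$$
Then $\|w(t_0)\|_{H^1}=\|e^{it_0\Delta}h_0+h(t_0)\|_{H^1}\lesssim T^{-2}$. Moreover,
\begin{equation}\label{vdecay}
\|v(t)\|_{W^{1,m}}\lesssim(t-t_0)^{-1+\eps}\qquad(t_0<t\le t_n),
\end{equation}
uniformly in $t_0$. To see this, fix $T'\ge2T$ with $R^2(T')^{-1+\eps}\le T^{-1}$. For large $n$ the first bound in \eqref{Fgood} holds on $[t_n-T',t_n]$. At earlier times $\|F_{\le R}\|_{W^{1,m'}}\lesssim R^2$. The dispersive estimate now gives \eqref{vdecay}.

Let $f(t)=\|F_{\le R}(t)\|_{m'}$. Lemma~\ref{L:cons} yields
\begin{equation}\label{wbounds}
\sup_{[t_0,t_n]}\|w\|_{H^1}^2\lesssim T^\eps,\qquad\|w(t_n)\|_2^2\lesssim T^{-2}+\int_{t_0}^{t_n}f(t)(t-t_0)^{-1+\eps}\,dt.
\end{equation}

We first take $t_0=t_n-T$ and show that $f$ is small on average. Lemma~\ref{L:IM} gives $\int_J\mathcal I\,dt\lesssim T^{2\eps}$. On each unit cube $Z$,
$$
\|w\|_{L^3(Z)}^3\le\|w\|_{L^2(Z)}\|w\|_{L^4(Z)}^2\lesssim\mathcal I^{1/4}\|w\|_{H^1(Z)}^2.
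$$
Summing over cubes and using H\"older's inequality in time, we find
$$
\frac1T\int_J\|w\|_3^3\,dt\lesssim T^{\frac32\eps-\frac14}\le T^{-\frac15}.
$$
Let $\Lambda\sim T^{1/30}$ be dyadic. For $t\ge t_0+T^{1/2}$, Chebyshev's inequality and \eqref{vdecay} give $|\Omega_\Lambda|\lesssim\Lambda^3\|w\|_3^3+T^{-1}$. For the other $t\in J$ we use $|\Omega_\Lambda|\lesssim\Lambda^4$. Thus $T^{-1}\int_J|\Omega_\Lambda|\,dt\lesssim T^{-1/10}$.

The $L^{2p,\infty}$-bound on $u$ and Lemma~\ref{L:decay} imply that on $J$,
$$
f\le\|F_{\le\Lambda}\|_{m'}+\sum_{\Lambda<\mu\le R}\|F_\mu\|_{m'}\lesssim|\Omega_\Lambda|^{\frac{s_c-\eps}4}+\Lambda^{-\gamma/2}.
$$
The exponent of $|\Omega_\Lambda|$ lies in $(\frac14,\frac12)$. By Jensen's inequality,
\begin{equation}\label{fsmall}
\frac1T\int_Jf\,dt\lesssim T^{-\frac1{40}}+T^{-\frac\gamma{60}}\lesssim T^{-\frac\gamma{60}}.
\end{equation}

Finally, let $t_0$ range over $[t_n-T,t_n-T/2]$; note that $f$ does not depend on $t_0$. By \eqref{contra},
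$$
\eta^4\le\|u(t_n)\|_{(1)}^2\lesssim\|w(t_n)\|_2^2+\|v(t_n)\|_m^2.
$$
Averaging in $t_0$ and using \eqref{vdecay}, \eqref{wbounds}, and \eqref{fsmall}, we obtain
$$
\eta^4\lesssim T^{-1}+T^{\eps-1}\int_Jf\,dt\lesssim T^{\eps-\frac\gamma{60}}.
$$
Since $\eps\le\gamma/100$, this is false for large $T$.
\end{proof}

\section{Proofs of the main results}\label{S:main}

\subsection{Counting bubbles}
Fix $\eta$ small enough for Proposition~\ref{P:QS} and for the next lemma. A \emph{bubble} is a pair $(t,\lambda)\in I\times2^\Z$ with $\sigma_\lambda(t)>\eta$. We give $I\times2^\Z$ the measure $\sum_\lambda\lambda^{-2}\,dt$, and let $D$ be the measure of the set of bubbles.

\begin{lemma}\label{L:count}
If $D<\infty$, then $S_I(u)\le C(D)$.
\end{lemma}

\begin{proof}
Let $Q=\max(m,3p/c_0)$ and $T<\Tm$. Write $\|\cdot\|_*$ for the $L^Q$-norm on $[0,T]\times2^\Z$. Define $k\in(2,4)$ by $\frac2Q+\frac4k=2-\gamma$. The local theory gives $\nabla u\in L_t^QL_x^k$ on $[0,T]$, so $\|b\|_*<\infty$ by \eqref{hardy}.

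For fixed $y\in2^\Z$, Minkowski's inequality shows that $(t,\lambda)\mapsto\tilde e_{y\lambda,\lambda}(t)$ has norm $\lesssim y^{2/Q}\|e\|_*$. As $2/Q<\alpha$, \eqref{rec} and Lemma~\ref{L:beta}(a) give $\|b\|_*\lesssim1+\|e\|_*$. On the other hand, \eqref{basic} and \eqref{morrey} give
$$
\|e\|_*\le\eta^\gamma\|b\|_*+CD^{1/Q}.
$$
For small $\eta$ we conclude that $\|\sigma\|_*\lesssim\|b\|_*\lesssim1+D^{1/Q}$, uniformly in $T$.

Thus $H(t)=\sup_\lambda\lambda^{-2/Q}\sigma_\lambda(t)$ satisfies $\int_IH^Q\,dt\lesssim1+D$. Define $\rho$ by $\alpha\rho=4+4/Q$. By \eqref{lorentz},
$$
\|u(t)\|_\rho^\rho\lesssim\sum_\lambda\lambda^{-4/Q}\min\bigl(1,H(t)^4\lambda^{8/Q}\bigr)\lesssim H(t)^2.
$$
Hence $u$ is bounded in $L_t^{Q_1}L_x^\rho(I\times\R^4)$ with $Q_1=\rho Q/2$. Note that $\frac2{Q_1}+\frac4\rho=\alpha$ and $\rho>2p$.

The pair $(q_1,r_1)$ given by $\frac2{q_1}=1-\frac p{Q_1}$ and $\frac2{r_1}=1-\frac p\rho$ is Schr\"odinger admissible. Since $s_c<2<p$, the fractional product and chain rules \cite{CW} and interpolation give
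$$
\||\nabla|^{s_c}F(u)\|_{L_t^{q_1'}L_x^{r_1'}}\lesssim\|u\|_{L_t^{Q_1}L_x^\rho}^p\||\nabla|^{s_c}u\|_{L_t^{q_1}L_x^{r_1}}.
$$
Divide $I$ into $O(1+D)$ intervals on which the first factor on the right is small. Applying Strichartz on each in turn bounds all admissible norms of $|\nabla|^{s_c}u$, and therefore $S_I(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By \eqref{lorentz}, $u\in\CC$ for suitable $E,A,\Theta$. Let $L,\delta$ be given by Proposition~\ref{P:QS}. Starting from a bubble $(t_0,\lambda_0)$, apply that proposition repeatedly, for as long as $\beta_{\lambda_j}(t_j)\le\delta$. This produces bubbles $(t_j,\lambda_j)$ with
$$
2\lambda_j\le\lambda_{j+1}\le L\lambda_j,\qquad0\le t_0-t_j\le L\sum_{i<j}\lambda_i^2\le L\lambda_j^2.
$$
Let $t\in I$. If $\lambda_j^2\ge|t-t_0|$, then $|t-t_j|\le(L+1)\lambda_j^2$, and Proposition~\ref{P:trace} gives $\sigma_{M\lambda_j}(t)\gtrsim1$. By \eqref{lorentz},
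\begin{equation}\label{chain}
\#\{j:\lambda_j^2\ge|t-t_0|\}\lesssim_q\|u(t)\|_{L^{2p,q}}^q.
\end{equation}
The right-hand side is finite by \eqref{embed}. Taking $t=t_0$, we see that the chain ends at some index $j_*$, and $\beta_{\lambda_{j_*}}(t_{j_*})>\delta$.

For (iii), \eqref{chain} bounds $j_*$ in terms of the stated quantities. Lemma~\ref{L:beta}(c) then bounds $\beta_{\lambda_0}(t_0)$ from below, uniformly over all bubbles. Lemma~\ref{L:beta}(a) and Chebyshev's inequality bound $D$, and Lemma~\ref{L:count} applies.

For (i) and (ii), Lemma~\ref{L:beta}(d) provides constants $T_*,\lambda_-,\lambda_+>0$, depending on $u$, such that every chain satisfies
$$
t_{j_*}\le T_*,\qquad\lambda_-\le\lambda_{j_*}\le\lambda_+.
$$
Also, by \eqref{lorentz} with $k=3p$, the bubbles with time at most $T<\Tm$ have measure $\lesssim\eta^{-4}S_{[0,T]}(u)<\infty$.

Every bubble has $t_0\le T_*+L\lambda_+^2$. If $\Tm=\infty$, it follows that $D<\infty$. This proves (i).

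If $\Tm<\infty$, then $S_I(u)=\infty$, so $D=\infty$. Fix $t\in I$. The bubbles with $t_0\le t$ have finite measure, and so do all the pairs with $t_0>t$ and $\lambda_0^2\ge\Tm-t$. Hence there is a bubble with $t_0>t$ and $\lambda_0^2<\Tm-t$. Its chain reaches scale at least $\lambda_-$ by steps of ratio at most $L$. It therefore has at least $\log(\lambda_-/\sqrt{\Tm-t})/\log L$ members with $\lambda_j^2\ge\Tm-t$. Now \eqref{chain} proves (ii).
\end{proof}

Theorem~\ref{T} and Corollary~\ref{C:sym} follow from Theorem~\ref{T2}(iii), Lemma~\ref{L:slow}, \eqref{embed}, and time reversal.

\subsection{Sharpness}
We use the following facts from \cite[Theorem~1.1 and Section~1.2]{BCGS}. For $p=8$ there is a radial solution with $C_c^\infty$ data that blows up at a finite time $T$ and lies in $C([0,T);H^k)$ for every $k$. Write $\tau=T-t$. Up to a time-dependent phase, $\tau^{1/p}u(t,\sqrt\tau\,\cdot)$ converges as $t\to T$ in $\dot H^s\cap\dot H^k$, for some $s\in(s_c,2)$ and some large $k$. In particular, it is bounded in $H^2_{loc}$ and converges uniformly to a function vanishing at infinity.

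\begin{proof}[Proof of Proposition~\ref{P:sharp}]
In this proof constants depend on the solution just described. Let $s_1=2-\frac2{p+1}$ and $a=\frac12(s_1-s_c)=\frac1{p(p+1)}$. Set $u_{out}=\chi(|x|/(R\sqrt\tau))u$. Given $\delta>0$, we have $\|u_{out}\|_\infty^p\le\delta/\tau$ for large $R$ and small $\tau$. The local $H^2\cap L^\infty$-bound on the rescaled solution gives
$$
\|u-u_{out}\|_{\dot H^{s_1}}+\tau\|F(u)-F(u_{out})\|_{\dot H^{s_1}}\lesssim_R\tau^{-a}.
$$
Since $\|F(u_{out})\|_{\dot H^{s_1}}\lesssim\|u_{out}\|_\infty^p\|u_{out}\|_{\dot H^{s_1}}$, we obtain
$$
\tfrac d{dt}\|u\|_{\dot H^{s_1}}\le C\delta\tau^{-1}\|u\|_{\dot H^{s_1}}+C_R\tau^{-1-a}.
$$
Choose $\delta$ with $C\delta<a$. Gronwall's inequality gives $\|u\|_{\dot H^{s_1}}\lesssim\tau^{-a}$. As $\dot H^{s_1}\subset L^{2p+2}$, we also have $\|F(u)\|_2\lesssim\tau^{-1/p}$.

For $N^2\tau\ge1$, the first bound gives $N^{s_c}\|P_Nu(t)\|_2\lesssim(N^2\tau)^{-a}$. For $\tau\le N^{-2}\le T$, the Duhamel formula from time $T-N^{-2}$ gives
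$$
\|P_Nu(t)\|_2\lesssim N^{-s_c}+\int_0^{N^{-2}}y^{-1/p}\,dy\lesssim N^{-s_c}.
$$
For $N^{-2}>T$, conservation of mass gives $\|P_Nu(t)\|_2\lesssim1$. Taking the $\ell^q$-norm of $N^{s_c}\|P_Nu(t)\|_2$ over $N$ completes the proof.
\end{proof}

\end{document}
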